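\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Infinite volume Gibbs states of the mean-field orthoplicial model\\
for arbitrary interaction functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the generalized mean-field orthoplicial model, $n$ real spins lie on an $\ell_1$-sphere and interact through a function $g$ of their mean. Koskinen identified the infinite volume Gibbs state when $g$ is smooth and the associated variational problem has finitely many maximizers, all interior and of finite type. We remove these assumptions. For every bounded Borel $g$, we approximate the law of $k$ spins by an explicit mixture of product states, with total variation error of the optimal uniform order $k/n$. We then determine exactly which sets of infinite volume Gibbs states occur. For continuous $g$, a maximizing set of positive measure forces convergence to an explicit state, while on a null maximizing set every non-empty compact connected family of mixtures occurs. Convergence can fail for smooth $g$, and it holds throughout a Denjoy--Carleman class if and only if the class is quasi-analytic.
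\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the large $n$ behaviour of the probability measures
\begin{align}\label{eq:model}
\mu_n^g(d\phi):=\frac{1}{Q_n(g)}e^{ng(m_n(\phi))}\sigma_n(d\phi),\qquad m_n(\phi):=\frac1n\sum_{i=1}^n\phi_i .
\end{align}
Here $\sigma_n$ is the normalized surface measure on the orthoplex $\{\phi\in\R^n:\sum_i|\phi_i|=n\}$, formally a multiple of $\delta(\sum_i|\phi_i|-n)\,d\phi$. The interaction function $g:[-1,1]\to\R$ is bounded and Borel, and $Q_n(g)$ is the partition function. These are the finite volume Gibbs states of the model introduced by Koskinen \cite{Koskinen}, and their limit points are its infinite volume Gibbs states. Our main result, Theorem \ref{thm:main}, classifies the latter with no further assumption on $g$.

The model is governed by the function
\begin{align*}
\psi^g(m):=g(m)+s(m),\qquad s(m):=1+\ln\big(1+\sqrt{1-m^2}\big),
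\end{align*}
and, for continuous $g$, by its set $M^*(\psi^g)$ of global maximizers. The main theorem of \cite{Koskinen} assumes that $g$ is smooth, that $M^*(\psi^g)$ is a finite subset of $(-1,1)$, and that some derivative of $\psi^g$ is non-zero at each maximizer. It shows that $\mu_n^g$ then converges to an explicit convex combination of product states $\eta_m$. For continuous $g$ with interior maximizers, it is also shown there that every limit point is some mixture of the $\eta_m$ over $M^*(\psi^g)$. Apart from a single maximizer or a symmetric pair, this leaves open whether a limit exists and which mixtures appear.

We settle both questions. For each $g$, the infinite volume Gibbs states correspond to the limit points of an explicit sequence of measures on $[-1,1]$. If $g$ is continuous and $M^*(\psi^g)$ has positive Lebesgue measure, there is a single limit, which depends on this set only. If $M^*(\psi^g)$ is a null set, the limit points form a compact connected family of mixtures over it, and there is no other restriction, even among smooth $g$ when the set is interior. Thus the finite type assumption of \cite{Koskinen} cannot simply be deleted. Corollary \ref{cor:smooth} shows that quasi-analyticity is the exact regularity threshold for convergence. We also compute the weights of maximizers at $m=\pm1$, and, in the setting of \cite{Koskinen}, we find the exact number of spins for which the limit is valid in total variation.

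Two estimates make this possible, and both are uniform on the closed interval $[-1,1]$. The first is an equivalence of ensembles with error $O(k/n)$ for $k$ spins, see Lemma \ref{lem:equivalence}. The second gives the law of the magnetization with relative error $O(1/n)$, see Lemma \ref{lem:law}. The corresponding estimates in \cite{Koskinen} are local to the open interval. Since neither of our estimates involves $g$, no regularity of $g$ is needed to apply them.

Let us place these results in the literature. The selection of maximizers by their type goes back to Ellis and Newman \cite{EN}. For Laplace's method with a fixed reference measure, the case of a maximizing set of positive measure is due to Hwang \cite{Hwang}. Non-convergence caused by nested wells is an idea of van Enter and Ruszel \cite{vER}, who used it for zero temperature limits of spin chains. Coronel and Rivera-Letelier \cite{CRL} gave a smooth version with two competing phases, and observed that analyticity rules it out. Our realization argument develops that construction to obtain a prescribed maximizing set together with a prescribed set of limit points. A realization theorem for ground states of lattice models, by quite different methods, is in \cite{GST}. Bounds of order $k/n$ for urns, simplexes and one-parameter exponential families are due to Diaconis and Freedman \cite{DF80,DF87,DF88}, and we use the first two. The additional difficulty here is that there are two constraints, and the exponential family degenerates at $m=\pm1$. For growing blocks of spins in Curie--Weiss type models, see \cite{BAZ,JKLM,GLS}.

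\subsection{Reading guide}

Section \ref{sec:heuristics} contains the definitions and an informal account of the mechanism. Only its definitions are used later. The results are stated in Section \ref{sec:main}, and all but the shortest proofs are deferred to Section \ref{sec:proofs}.

\section{Heuristics}\label{sec:heuristics}

We write $\cP(X)$ for the Borel probability measures on $X$ with the weak topology, and $\|\mu-\nu\|:=\sup_A|\mu(A)-\nu(A)|$ for the total variation distance. The total variation distance between the laws of $(\phi_1,\dots,\phi_k)$ under $\mu$ and $\nu$ is denoted by $d_k(\mu,\nu)$. Throughout, $n\ge2$.

\begin{definition}
We say that $\mu_n\in\cP(\R^n)$ converges to $\mu\in\cP(\R^\N)$ if $\mu_n[f]\to\mu[f]$ for all bounded continuous $f$ depending on finitely many spins. The set of subsequential limits of $\{\mu_n^g\}$ is denoted by $\mathcal G^g_\infty$.
\end{definition}

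For $m\in[-1,1]$, we abbreviate
\begin{align*}
x:=\frac{1+m}2,\quad y:=\frac{1-m}2,\quad r:=\sqrt{1-m^2}=2\sqrt{xy},\quad p:=\frac{\sqrt x}{\sqrt x+\sqrt y},\quad q:=1-p .
\end{align*}
Note that $x=(1+r)p^2$ and $y=(1+r)q^2$. Let $\eta_m\in\cP(\R^\N)$ be the product state whose single spin density is
\begin{align*}
\frac{1}{1+r}\left(e^{-p\phi/x}\,\mathbf 1(\phi>0)+e^{q\phi/y}\,\mathbf 1(\phi<0)\right),
\end{align*}
where the second term is omitted for $m=1$ and the first for $m=-1$. A spin is positive with probability $p$, its mean is $m$, and its mean modulus is $1$. For $|m|<1$, this is the grand canonical state $\eta(\beta(m,1),\mu(m,1))$ of \cite{Koskinen}. For $\lambda\in\cP([-1,1])$, set $\eta_\lambda:=\int\lambda(dm)\,\eta_m$.

Conditioning on the magnetization gives
\begin{align}\label{eq:mixture}
\mu_n^g=\int\kappa_n^g(dm)\,\nu_{n,m},
\end{align}
where $\kappa_n^g$ is the law of $m_n$ under $\mu_n^g$, and the microcanonical measure $\nu_{n,m}$ is $\sigma_n$ conditioned on $m_n=m$. An explicit version of $\nu_{n,m}$ is given in Section \ref{sec:micro}. One expects $\nu_{n,m}$ to be close to $\eta_m$. A Gaussian approximation suggests that $\kappa_n^g$ is nearly proportional to $e^{n\psi^g}\omega$, where $\omega$ is the finite measure
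\begin{align*}
\omega(dm):=w(m)\,dm,\qquad w(m):=r^{-3/2}(1+r)^{-1/2}.
\end{align*}
This approximation breaks down when $r$ is of order $1/n$, since only a bounded number of spins then have the minority sign. The corrected reference measure is
\begin{align*}
\omega_n(dm):=B\Big(\frac{nr}{1+r}\Big)\,\omega(dm)+\sqrt{\frac{2\pi}n}\,(\delta_{-1}+\delta_1)(dm),\qquad B(z):=\sqrt{2\pi z}\,e^{-z}I_1(z),
\end{align*}
with $I_1$ the modified Bessel function of the first kind. We define
\begin{align}\label{eq:lambda}
\lambda_n^g(dm):=\frac{e^{n\psi^g(m)}\omega_n(dm)}{\int e^{n\psi^g}\,d\omega_n},
\end{align}
and we let $\cL^g\subset\cP([-1,1])$ be the set of limit points of $\{\lambda_n^g\}$.

Roughly speaking, $\lambda_n^g$ is $\omega$ conditioned on the set where $\psi^g$ is within $1/n$ of its maximum. Finite type makes these sets shrink at definite rates. Without it, they can favour one part of $M^*(\psi^g)$ on one range of scales and another part on the next. The measures $\lambda_n^g$ can then wander, although only in small steps.

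\section{Main results}\label{sec:main}

\subsection{Uniform approximation by mixtures of product states}

We start with the two estimates that do not involve $g$.

\begin{lemma}\label{lem:equivalence}
For all $1\le k\le n$ and $m\in[-1,1]$, we have $d_k(\nu_{n,m},\eta_m)\le 40k/n$.
\end{lemma}

\begin{lemma}\label{lem:law}
The law of $m_n$ under $\sigma_n$ has a density with respect to $\omega_n$ equal to
\begin{align*}
2^{-n}\sqrt{\frac n{2\pi}}\,(1+r)^n\big(1+O(1/n)\big),
\end{align*}
uniformly in $m\in[-1,1]$. Moreover, $B$ is bounded, $B(z)\to1$ as $z\to\infty$, the total variation of $\omega_n-\omega$ tends to zero, and $d\omega_{n+1}/d\omega_n=1+O(1/n)$ uniformly.
\end{lemma}

The proofs are in Sections \ref{sec:micro} and \ref{sec:law}. Together they give the following approximation.

\begin{theorem}\label{thm:approx}
There is an absolute constant $C$ such that, for every bounded Borel $g$ and all $1\le k\le n$,
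\begin{align}\label{eq:upper}
d_k\big(\mu_n^g,\eta_{\lambda_n^g}\big)\le C\,\frac kn .
\end{align}
Conversely, let $n\ge4$ and $2\le k\le n$, and let $\Lambda\in\cP(\R^\N)$ be exchangeable. Then, for every such $g$ and every $\varepsilon>0$,
\begin{align}\label{eq:lower}
d_k(\mu_n^0,\Lambda)\ge c\,\frac kn,\qquad d_k(\mu_n^g,\Lambda)\ge c_\varepsilon\Big(\frac kn\Big)^{1+\varepsilon},
\end{align}
where $c>0$ is absolute and $c_\varepsilon>0$ depends only on $\varepsilon$.
\end{theorem}

\begin{proof}
Since $e^{s(m)}=e(1+r)$, Lemma \ref{lem:law} gives $\|\kappa_n^g-\lambda_n^g\|=O(1/n)$ uniformly in $g$. Now \eqref{eq:upper} follows from \eqref{eq:mixture} and Lemma \ref{lem:equivalence}. The lower bounds are proved in Section \ref{sec:lower}.
\end{proof}

Thus \eqref{eq:upper} has the best order that is uniform in $g$. For each individual $g$, the law of $k$ spins is asymptotically a mixture of product measures if and only if $k=o(n)$. We do not know whether $\varepsilon$ can be removed from \eqref{eq:lower}.

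\subsection{Full classification of the infinite volume Gibbs states}

By a continuum we mean a non-empty compact connected set. A single point is allowed.

\begin{theorem}\label{thm:main}
In (ii)--(iv), let $M\subset[-1,1]$ be non-empty and compact.
\begin{enumerate}
\item[(i)] For every bounded Borel $g$, we have
\begin{align*}
\mathcal G_\infty^g=\{\eta_\lambda:\lambda\in\cL^g\},
\end{align*}
and $\mu_n^g$ converges if and only if $\lambda_n^g$ does. The sets $\cL^g$ that occur are exactly the continua in $\cP([-1,1])$.
\item[(ii)] If $M$ has positive Lebesgue measure, then for every continuous $g$ with $M^*(\psi^g)=M$,
\begin{align*}
\lim_{n\to\infty}\mu_n^g=\frac1{\omega(M)}\int_M\omega(dm)\,\eta_m .
\end{align*}
\item[(iii)] If $M$ has Lebesgue measure zero, then the sets $\cL^g$ that occur for continuous $g$ with $M^*(\psi^g)=M$ are exactly the continua in $\cP(M)$.
\item[(iv)] If $g\in C^1([-1,1])$, then $M^*(\psi^g)\subset(-1,1)$. Conversely, if $M\subset(-1,1)$, then every possibility in (ii) and (iii) is attained by some $g\in C^\infty([-1,1])$.
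\end{enumerate}
\end{theorem}

The restrictions on $\cL^g$ are proved in Section \ref{sec:limit}, and the constructions are in Section \ref{sec:realization}. In particular, the maximizing set alone guarantees convergence precisely when it is a single point or has positive measure.

\begin{example}
Take $M=\{-\frac12,\frac12\}$ and the continuum $\cP(M)$. We obtain a smooth $g$ with exactly two maximizers for which
\begin{align*}
\mathcal G^g_\infty=\{t\eta_{1/2}+(1-t)\eta_{-1/2}:0\le t\le1\}.
\end{align*}
Taking instead a null Cantor set $M\subset(-1,1)$ and any $\lambda\in\cP(M)$, we obtain a smooth $g$ with $\mu_n^g\to\eta_\lambda$.
\end{example}

\subsection{Explicit weights and the regularity needed for convergence}

For continuous $g$, write $V:=\max\psi^g-\psi^g$. The next result allows maximizers of any power type, including maximizers at the endpoints.

\begin{theorem}\label{thm:weights}
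Let $g$ be continuous, with finitely many maximizers $m_i^*$ of $\psi^g$. Suppose that there are $c_i,\gamma_i>0$ such that, as $m\to m_i^*$, we have $V(m)\sim c_i|m-m_i^*|^{\gamma_i}$ if $|m_i^*|<1$, and $V(m)\sim c_ir^{\gamma_i}$ if $|m_i^*|=1$. Define $\tau_i$ and $W_i$ by
\begin{align*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 &\tau_i&W_i\\ \hline
|m_i^*|<1&1/\gamma_i&2\Gamma(1+\tau_i)\,c_i^{-\tau_i}\,w(m_i^*)\\
|m_i^*|=1,\ \gamma_i>1&1/(2\gamma_i)&2\Gamma(1+\tau_i)\,c_i^{-\tau_i}\\
|m_i^*|=1,\ \gamma_i=1&1/2&\sqrt{2\pi}\,(1+c_i)/\sqrt{c_i(2+c_i)}\\
|m_i^*|=1,\ \gamma_i<1&1/2&\sqrt{2\pi}
\end{array}
\end{align*}
and put $\tau:=\min_i\tau_i$. Then
\begin{align*}
\lim_{n\to\infty}\mu_n^g=\mu^g_\infty:=\Big(\sum_{i:\tau_i=\tau}W_i\Big)^{-1}\sum_{i:\tau_i=\tau}W_i\,\eta_{m_i^*}.
\end{align*}
If all maximizers are interior, then for any sequence $1\le k=k(n)\le n$,
\begin{align}\label{eq:window}
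d_k(\mu_n^g,\mu_\infty^g)\to0\iff k=o\big(n^{\min\{1,2\tau\}}\big).
\end{align}
\end{theorem}

Note that an endpoint maximizer, however sharp, is never outweighed in order of magnitude by a non-degenerate interior one.

For smooth $g$, a maximizer is of \emph{type} $l$ if the first non-vanishing derivative of $\psi^g$ there has order $2l$. It is \emph{flat} if all derivatives vanish. Given positive numbers $H_l$ with $H_0=1$ and $(H_l/l!)_{l\ge0}$ log-convex, the Denjoy--Carleman class $C\{H\}$ consists of the smooth $f$ on $[-1,1]$ satisfying $\|f^{(l)}\|_\infty\le R^{l+1}H_l$ for some $R$ and all $l$. It is an algebra containing the analytic functions. It is called quasi-analytic if no non-zero member vanishes to infinite order at a point. By the Denjoy--Carleman theorem \cite[Section 1.3]{Hormander}, this holds if and only if $\sum_lH_l/H_{l+1}=\infty$, whichever compact interval is used.

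\begin{corollary}\label{cor:smooth}
Let $g\in C^\infty([-1,1])$.
\begin{enumerate}
\item[(i)] If no maximizer is flat, then there are finitely many, and $\mu_n^g$ converges. If $l$ is their largest type, the limit is the mixture of the $\eta_{m^*}$ over the maximizers of type $l$, with weights proportional to
\begin{align*}
w(m^*)\,\big|(\psi^g)^{(2l)}(m^*)\big|^{-1/(2l)}.
\end{align*}
The convergence holds in $d_k$ if and only if $k=o(n^{1/l})$.
\item[(ii)] If there are flat maximizers, then every $\lambda\in\cL^g$ is concentrated on them. In particular, non-convergence requires at least two.
\item[(iii)] The sequence $\mu_n^g$ converges for every $g\in C\{H\}$ if and only if $C\{H\}$ is quasi-analytic. If it is not, then every possibility in Theorem \ref{thm:main}(iii) with $M\subset(-1,1)$ is attained within $C\{H\}$.
\end{enumerate}
\end{corollary}

Both results are proved in Section \ref{sec:weights}. The weak limit in (i) is the main theorem of \cite{Koskinen}.\footnote{In the arXiv version of \cite{Koskinen}, the exponent $1/(2l)$ appears in the computation preceding that theorem but is missing from its statement. Also, the formula for $\kappa_n^g$ in its Section 3.1 has a factor $n$ on the endpoint terms which is absent in its Section 4.4. Our normalization is the one dictated by $\sigma_n$. The two give the same limits when all maximizers are interior.}

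\section{Intermediate results and proofs}\label{sec:proofs}

\subsection{Microcanonical measures and equivalence of ensembles}\label{sec:micro}

Under $\sigma_n$, the signs of the spins are independent and symmetric, and the vector of moduli is independent of them and uniform on a simplex. Let $J$ and $L=n-J$ be the numbers of positive and negative spins. Given $J=j\in\{1,\dots,n-1\}$, the variable $(1+m_n)/2$ has the $\operatorname{Beta}(j,n-j)$ distribution. Hence the law of $m_n$ is $2^{-n}(\delta_{-1}+\delta_1+D_n(m)\,dm)$, where
\begin{align}\label{eq:Dn}
D_n(m)=\frac12\sum_{j=1}^{n-1}\frac{n!\,(n-1)!}{j!\,(j-1)!\,(n-j)!\,(n-j-1)!}\,x^{j-1}y^{n-j-1}.
\end{align}
For $|m|<1$, the measure $\nu_{n,m}$ is obtained as follows. Choose $J=j$ with probability $P_j$ proportional to the $j$th term of \eqref{eq:Dn}, and choose the positions of the positive spins uniformly. Then choose the positive spins and the moduli of the negative spins independently and uniformly on the simplexes with sums $nx$ and $ny$. The measures $\nu_{n,\pm1}$ are uniform on the faces where all spins have sign $\pm$.

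Set $P_0=P_n=0$. Since $x/y=p^2/q^2$, we have
\begin{align}\label{eq:recursion}
q^2j(j+1)P_{j+1}=p^2(n-j)(n-j-1)P_j,\qquad 0\le j\le n-1 .
\end{align}

\begin{lemma}\label{lem:moments}
Let $0\le m<1$, so that $0<q\le\frac12$, and put $X:=J-np$. If $nq\le2$, then $\E|X|\le7$. If $nq>2$, then $\E X^2\le8npq$ and $|\E X|\le9$.
\end{lemma}

\begin{proof}
By \eqref{eq:recursion}, for every function $f$,
\begin{align}\label{eq:stein}
\E[q^2J(J-1)f(J)]=\E[p^2L(L-1)f(J+1)].
\end{align}
Taking $f=1$ gives $p^2\E[L(L-1)]\le n^2q^2$, and so $\E L\le1+nq/p\le1+2nq$. As $X=nq-L$, the first claim follows.

Let $nq>2$, so that $npq>1$. Put $T:=qJ+pL$ and $R:=p^2L-q^2J$. Then $T\ge nq$, $|R|\le T$, and $\E T\le nq+\E L\le4nq$. Since $X=qJ-pL$, we have
\begin{align*}
\Delta:=q^2J(J-1)-p^2L(L-1)=XT+R .
\end{align*}
Taking $f(j)=j-np$ in \eqref{eq:stein} gives $\E[X\Delta]=p^2\E[L(L-1)]\le n^2q^2$. On the other hand, $X\Delta\ge T(X^2-|X|)\ge T(X^2-1)/2$. Therefore
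\begin{align*}
nq\,\E X^2\le\E[TX^2]\le2n^2q^2+4nq,
\end{align*}
and $\E X^2\le2nq+4\le8npq$.

Finally, $T=2npq+(q-p)X$ and $R=npq(p-q)-(p^2+q^2)X$. The identity $\E\Delta=0$ thus reads
\begin{align*}
(2npq-p^2-q^2)\,\E X=(p-q)(\E X^2-npq).
\end{align*}
The coefficient on the left is at least $npq$, and the right side is at most $9npq$ in absolute value.
\end{proof}

We need two classical bounds. First, for an urn with $n$ balls of two colours, the laws of $k$ draws with and without replacement are within $4k/n$ in total variation \cite[Theorem 4]{DF80}. The second is a form of a result in \cite{DF87}, and we include its short proof.

\begin{lemma}\label{lem:simplex}
Any $i$ coordinates of a uniform point of the simplex $\{\xi\in[0,\infty)^j:\sum_l\xi_l=ja\}$ are within $2i/j$ in total variation of $i$ independent exponential variables of mean $a$.
\end{lemma}

\begin{proof}
We may assume $a=1$ and $1\le i<j/2$. At a point with coordinate sum $t<j$, the ratio of the two densities is
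\begin{align*}
\frac{(j-1)!}{(j-i-1)!\,j^{j-1}}\,(j-t)^{j-i-1}e^t .
\end{align*}
Its maximum, attained at $t=i+1$, equals $b_{j-i-1}/b_j$, where $b_l:=l^le^{-l}/l!$. Since $b_l/b_{l+1}=e(1+1/l)^{-l}\le1+1/l$, the ratio is at most $j/(j-i-1)$. The distance is therefore at most $(i+1)/j\le 2i/j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:equivalence}]
For $m=\pm1$, apply Lemma \ref{lem:simplex}. By symmetry, we may then assume $0\le m<1$. For $u\in(0,1)$, consider the probability density
\begin{align*}
f_u(\phi):=\frac{u^2}xe^{-u\phi/x}\,\mathbf 1(\phi>0)+\frac{(1-u)^2}ye^{(1-u)\phi/y}\,\mathbf 1(\phi<0),
\end{align*}
and let $F_u:=f_u^{\otimes k}$. The first $k$ spins have density $F_p$ under $\eta_m$.

Condition $\nu_{n,m}$ on $J$ and on the signs, and let $K$ be the number of positive spins among the first $k$. By Lemma \ref{lem:simplex}, replacing their moduli by independent exponential variables, of mean $nx/J$ or $ny/L$ according to the sign, costs at most $2K/J+2(k-K)/L$. Given $J$, the mean of this bound is $4k/n$. Replacing the $k$ signs by independent ones costs another $4k/n$, and results in the density $F_{J/n}$. Hence
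\begin{align}\label{eq:step1}
d_k(\nu_{n,m},\eta_m)\le\frac{8k}n+\frac12\big\|\E F_{J/n}-F_p\big\|_{L^1}.
\end{align}

Under $f_u$, the variable $\partial_u\ln f_u$ equals $(2-\xi)/u$ with probability $u$, and $-(2-\xi)/(1-u)$ with probability $1-u$, where $\xi$ is standard exponential. It has mean zero, mean modulus at most $2\sqrt2$, and variance $2/(u(1-u))$. The mean modulus of $\partial_u^2\ln f_u$ is also $2/(u(1-u))$. Consequently,
\begin{align*}
\|\partial_uF_u\|_{L^1}\le3k,\qquad\|\partial_u^2F_u\|_{L^1}\le\frac{4k}{u(1-u)} .
\end{align*}
If $nq\le2$, the first bound and Lemma \ref{lem:moments} give $\|\E F_{J/n}-F_p\|_{L^1}\le21k/n$. If $nq>2$, we use Taylor's formula at $p$ together with
\begin{align*}
\int_p^u\frac{u-v}{v(1-v)}\,dv=u\ln\frac up+(1-u)\ln\frac{1-u}q\le\frac{(u-p)^2}{pq}.
\end{align*}
This gives
\begin{align*}
\big\|\E F_{J/n}-F_p\big\|_{L^1}\le3k\,\frac{|\E X|}n+4k\,\frac{\E X^2}{n^2pq}\le\frac{59k}n .
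\end{align*}
In both cases, \eqref{eq:step1} is at most $40k/n$.
\end{proof}

\subsection{The law of the magnetization}\label{sec:law}

\begin{proof}[Proof of Lemma \ref{lem:law}]
At $m=\pm1$, the formula holds without error. For $|m|<1$, we first show that
\begin{align}\label{eq:integral}
D_n(m)=\frac{n(n-1)}\pi\int_0^\pi(1+r\cos\theta)^{n-2}\sin^2\theta\,d\theta .
\end{align}
This is a form of the classical identity between Narayana polynomials and moments of the Marchenko--Pastur law. To check it, put $N=n-2$, and note that $1+r\cos\theta=|\sqrt x+\sqrt y\,e^{i\theta}|^2$ and $2\sin^2\theta=1-\cos2\theta$. By the binomial theorem and orthogonality,
\begin{align*}
\frac2\pi\int_0^\pi(1+r\cos\theta)^N\sin^2\theta\,d\theta=\sum_{l=0}^N\left[\binom Nl^2-\binom N{l-1}\binom N{l+1}\right]x^{N-l}y^l .
\end{align*}
The bracket equals $\binom Nl^2\frac{N+1}{(l+1)(N-l+1)}$. Setting $l=n-j-1$ and comparing with \eqref{eq:Dn} proves \eqref{eq:integral}.

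Next, let
\begin{align*}
\Phi(z):=\frac1\pi\int_0^\pi e^{-z(1-\cos\theta)}\sin^2\theta\,d\theta=\frac{e^{-z}I_1(z)}z,
\end{align*}
where the second equality is Poisson's integral for $I_1$. Thus $B(z)=\sqrt{2\pi}\,z^{3/2}\Phi(z)$. The function $\Phi$ is positive and continuous on $[0,\infty)$, and $\Phi(z)\sim(2\pi)^{-1/2}z^{-3/2}$ as $z\to\infty$ by Laplace's method. It follows that $B$ is bounded, that $B(z)\to1$, and that $\Phi(z/2)\le C\Phi(z)$ for all $z\ge0$. Dominated convergence now gives $\omega_n\to\omega$ in total variation.

For $v\in[0,1]$, we have $(1-nv^2)e^{-nv}\le(1-v)^{n-2}\le(1+7v)e^{-nv}$. The left inequality follows from $(1-v)e^v\ge1-v^2$, and the right one from $e^{2v}\le1+7v$. Hence
\begin{align*}
\big|(1-v)^{n-2}-e^{-nv}\big|\le\frac Cn\,e^{-nv/2}.
\end{align*}
Apply this in \eqref{eq:integral} with $v=r(1-\cos\theta)/(1+r)$, and put $z=nr/(1+r)$. The error is $O(\Phi(z/2)/n)=O(\Phi(z)/n)$, so that uniformly in $m$,
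\begin{align*}
D_n(m)=n^2(1+r)^{n-2}\Phi(z)\big(1+O(1/n)\big)=\sqrt{\frac n{2\pi}}\,(1+r)^nB(z)w(m)\big(1+O(1/n)\big).
\end{align*}
Lastly, $te^{-t}\le e^{-t/2}$ implies $0\le\Phi(z)-\Phi(z+z/n)\le\Phi(z/2)/n\le C\Phi(z)/n$. This gives the estimate for $d\omega_{n+1}/d\omega_n$.
\end{proof}

\subsection{Optimality of the approximation}\label{sec:lower}

\begin{proof}[Proof of \eqref{eq:lower}]
We first bound moments uniformly in $m$ and $n$. For an integer $t\ge2$, the moments of the uniform measure on a simplex give
\begin{align}\label{eq:spinmoment}
\nu_{n,m}[|\phi_1|^t]=\frac{t!}n\,\E\left[\frac{(nx)^t}{(J+1)\cdots(J+t-1)}+\frac{(ny)^t}{(L+1)\cdots(L+t-1)}\right].
\end{align}
Let $|m|<1$. By \eqref{eq:recursion}, $P_j\le P_{j+1}/4$ whenever $j+1\le np/2$. Hence $P_j\le4^{1-np/4}$ for $j\le np/4$, and
\begin{align*}
\E(np/J)^{t-1}\le4^{t-1}+(np)^t4^{1-np/4}\le C_t .
\end{align*}
As $x\le2p$, the contribution of the first term in \eqref{eq:spinmoment} is bounded by a constant depending only on $t$. The second term is symmetric, and the cases $m=\pm1$ are immediate. For $t=2$, the Cauchy--Schwarz inequality also gives $\nu_{n,m}[\phi_1^2]\ge2n/(n+2)$.

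Now take expectations under $\mu_n^g$, and put $\xi_i:=|\phi_i|-1$. These variables are exchangeable and sum to zero. By the above, $\E|\xi_1|^t\le C_t$, and $v:=\E\xi_1^2\ge1/3$ for $n\ge4$. With $\ell:=\lfloor k/2\rfloor$, define
\begin{align*}
A_1:=\ell^{-1/2}\sum_{i=1}^\ell\xi_i,\qquad A_2:=\ell^{-1/2}\sum_{i=\ell+1}^{2\ell}\xi_i .
\end{align*}
Then $\E[A_1A_2]=-\ell v/(n-1)\le-\ell/(3n)$ and $\E A_1^2=v(n-\ell)/(n-1)\ge1/6$.

Given the unordered values of the $\xi_i$, the sum in $A_1$ is a sum of draws without replacement from a centred population. The mean of a convex function of such a sum can only increase if the draws are made with replacement \cite[Theorem 4]{Hoeffding}. The Marcinkiewicz--Zygmund inequality therefore gives $\E|A_1|^t\le C_t'\,\E|\xi_1|^t\le C_t''$.

By de Finetti's theorem, $\Lambda[h(A_1)h(A_2)]\ge0$ for every bounded Borel $h$. Let $h$ be the truncation $h(a):=\max\{-R,\min\{a,R\}\}$. For $t>2$,
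\begin{align*}
|h(A_1)h(A_2)-A_1A_2|\le R^{2-t}(|A_1|^t+|A_2|^t).
\end{align*}
Choosing $R^{t-2}=12C_t''n/\ell$, we get $\E[h(A_1)h(A_2)]\le-\ell/(6n)$. Hence $d_k(\mu_n^g,\Lambda)\ge\ell/(12nR^2)$, and the second bound in \eqref{eq:lower} follows by taking $t$ large.

For $g=0$, the moduli are uniform on a simplex. The sum of the moduli in the second block is then $(n-\sum_{i\le\ell}|\phi_i|)\beta$, with $\beta\ge0$ independent of the first block. Thus $A_2$ is stochastically decreasing in $A_1$, and $\E[A_2\mid A_1]=-bA_1$ with $b:=\ell/(n-\ell)$. The function $\tilde h(a):=a-h(a)$ is non-decreasing, so $\Cov(\tilde h(A_1),\tilde h(A_2))\le0$. It follows that
\begin{align*}
\Cov(h(A_1),h(A_2))\le-b\big(\E A_1^2-2\E[A_1\tilde h(A_1)]\big)\le-b\Big(\frac16-\frac{2C_4''}{R^2}\Big).
\end{align*}
For a sufficiently large absolute constant $R$, this is at most $-\ell/(12n)$. Testing with $h-\E h(A_1)$ in place of $h$ proves the first bound.
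\end{proof}

\subsection{Limit points}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}, restrictions on the limit points]
By Scheff\'e's lemma, the single spin law of $\eta_m$ is continuous in $m\in[-1,1]$ in total variation. So $\lambda\mapsto\eta_\lambda$ is continuous. It is injective, because $\lambda$ is the law of $\lim_k k^{-1}\sum_{i\le k}\phi_i$ under $\eta_\lambda$. Since $\cP([-1,1])$ is compact, \eqref{eq:upper} gives the first sentence of (i).

Let $\psi^*$ be the essential supremum of $\psi^g$ with respect to $\omega+\delta_{-1}+\delta_1$, and put $V:=\psi^*-\psi^g$. For continuous $g$, this agrees with our earlier notation. Given $\varepsilon>0$, the set $\{V<\varepsilon/2\}$ has positive $\omega$-measure or contains an endpoint. Its $\omega_n$-measure is therefore at least $n^{-1/2}$ for large $n$. The total masses of the $\omega_n$ are bounded, so for large $n$,
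\begin{align}\label{eq:concentration}
\lambda_n^g(V\ge\varepsilon)\le C\sqrt n\,e^{-n\varepsilon/2}.
\end{align}
By Lemma \ref{lem:law}, $\lambda_{n+1}^g$ is obtained from $\lambda_n^g$ by reweighting with $e^{-V}(1+O(1/n))$. This factor is bounded, and it tends to $1$ in $\lambda_n^g$-probability. Hence $\|\lambda_{n+1}^g-\lambda_n^g\|\to0$. In a compact metric space, the limit points of a sequence whose steps tend to zero form a continuum. Thus $\cL^g$ is a continuum.

Let $g$ be continuous and $M=M^*(\psi^g)$. By \eqref{eq:concentration}, $\lambda_n^g$ concentrates on every neighbourhood of $M$, so $\cL^g\subset\cP(M)$. Moreover, $e^{-nV}\omega_n\to\mathbf 1_M\,\omega$ in total variation, which proves (ii).

Finally, $s(m)-s(\pm1)\sim\sqrt{2(1-|m|)}$ as $|m|\to1$. No endpoint can therefore be a maximizer when $g\in C^1([-1,1])$.
\end{proof}

\subsection{Realization of prescribed limit points}\label{sec:realization}

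We metrize $\cP([-1,1])$ by the Kantorovich distance $d_W$, the supremum of $|\lambda[f]-\lambda'[f]|$ over $1$-Lipschitz $f$. It is convex, and $d_W(\lambda,\lambda')\le2\|\lambda-\lambda'\|$. The following lemma makes $\lambda_n^g$ follow a given sequence of nested sets, using steps of arbitrarily small height.

\begin{lemma}\label{lem:staircase}
Let $U_1\supset E_1\supset U_2\supset E_2\supset\cdots$ be Borel subsets of $[-1,1]$ with $\omega(E_j)>0$, and put $\alpha_j':=\omega(\,\cdot\mid E_j)$. Suppose that
\begin{align*}
\omega(U_j\setminus E_j)+\omega(U_{j+1})=o(\omega(E_j)),\qquad d_W(\alpha_j',\alpha_{j+1}')\to0 .
\end{align*}
Let $\chi_j:[-1,1]\to[0,1]$ be Borel, equal to $0$ on $E_j$ and to $1$ outside $U_j$. Then, for any numbers $a_j>0$, there is a summable sequence $\varepsilon_j\in(0,a_j]$ such that
\begin{align*}
V:=\sum_j\varepsilon_j\chi_j,\qquad g:=-s-V
\end{align*}
make $\cL^g$ equal to the set of limit points of $\{\alpha_j'\}$.
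\end{lemma}

\begin{proof}
Choose integers $1=N_0<N_1<N_2<\cdots$ growing so fast that, for $j\geq1$,
\begin{align*}
N_j\ge\frac1{a_j},\qquad e^{-N_j/N_{j-1}}\le\frac{\omega(E_j)}j,\qquad\sup_{n\ge N_j}|\omega_n-\omega|([-1,1])\le\frac{\omega(E_j)}j .
\end{align*}
Put $t_j:=1/N_j$ and $\varepsilon_j:=t_j-t_{j+1}$. Then $V\le t_{j+1}$ on $E_j$, and $V\ge t_j$ outside $U_j$. Hence
\begin{align}\label{eq:levels}
E_j\subset\{V\le t\}\subset U_j\qquad\text{for }t_{j+1}\le t<t_j .
\end{align}
Let $N_j\le n<N_{j+1}$, and let $j\to\infty$. The measure $e^{-nV}\omega$ has total mass $Z\ge e^{-1}\omega(E_j)$. Replacing $\omega_n$ by $\omega$ in \eqref{eq:lambda} therefore changes $\lambda_n^g$ by $o(1)$ in total variation. Now write
\begin{align*}
e^{-nV}\omega=\int_0^\infty dt\ ne^{-nt}\,\mathbf 1(V\le t)\,\omega .
\end{align*}
The range $t<t_{j+1}$ has mass at most $\omega(U_{j+1})=o(Z)$. The range $t\ge t_{j-1}$ has mass at most $\omega([-1,1])e^{-N_j/N_{j-1}}=o(Z)$. For the remaining $t$, \eqref{eq:levels} shows that $\omega(\,\cdot\mid V\le t)$ is within $o(1)$ of $\alpha_j'$ or of $\alpha_{j-1}'$, uniformly in $t$. By convexity, $d_W(\lambda_n^g,\alpha_j')\to0$, uniformly for $N_j\le n<N_{j+1}$. The claim follows.
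\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, constructions]
Topological terms for subsets of $[-1,1]$ refer to the relative topology. Let $\mathcal K\subset\cP([-1,1])$ be a continuum. For each $i$, compactness and connectedness provide a finite chain in $\mathcal K$ which has steps at most $1/i$, starts and ends at a fixed base point, and passes within $1/i$ of every point of $\mathcal K$. Concatenating these chains gives $\alpha_j\in\mathcal K$ with $d_W(\alpha_j,\alpha_{j+1})\to0$ and with set of limit points $\mathcal K$. It is enough to find sets as in Lemma \ref{lem:staircase} with $d_W(\alpha_j',\alpha_j)\to0$.

\medskip\noindent
\emph{Part (iii).} Let $M$ be null and $\mathcal K\subset\cP(M)$. Start with $E_0:=[-1,1]$, and suppose that $E_{j-1}$ is a neighbourhood of $M$. Choose a finite convex combination $\sum_ic_i\delta_{z_i}$ within $1/j$ of $\alpha_j$, with distinct $z_i\in M$ and $c_i>0$. For small $t>0$, let $O_i(t)$ be the open ball around $z_i$ of $\omega$-measure $c_it$. Since $\omega(M)=0$, there is an open set $O(t)\supset M$, lying within distance $t$ of $M$, with $\omega(O(t))\le t^2$. Put
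\begin{align}\label{eq:Ut}
U(t):=O(t)\cup\bigcup_iO_i(t).
\end{align}
As $t\to0$, these sets shrink to $M$, their measure tends to zero, and $\omega(\,\cdot\mid U(t))\to\sum_ic_i\delta_{z_i}$. We can thus take $U_j:=U(t)$ inside $E_{j-1}$ and within distance $1/j$ of $M$, with
\begin{align*}
\omega(U_j)\le\frac{\omega(E_{j-1})}j,\qquad d_W\big(\omega(\,\cdot\mid U_j),\alpha_j\big)\le\frac2j .
\end{align*}
By inner regularity, there is a compact neighbourhood $E_j\subset U_j$ of $M$ with $\omega(U_j\setminus E_j)\le\omega(U_j)/(j+1)$. This completes the induction.

Since $E_j$ is compact and $U_j$ is open, we may take $\chi_j$ smooth. Apply Lemma \ref{lem:staircase} with $a_j:=2^{-j}/(1+\|\chi_j\|_{C^j})$. Then $V$ is smooth, and its zero set is $\bigcap_jU_j=M$. The continuous function $g=-s-V$ has $M^*(\psi^g)=M$ and $\cL^g=\mathcal K$.

\medskip\noindent
\emph{Part (iv).} Let $M\subset(-1,1)$. If $M$ is null, take $V$ as above. Otherwise take any smooth $V\ge0$ with zero set $M$. Let $\chi:[-1,1]\to[0,1]$ be smooth, equal to $0$ near $M$ and to $1$ near $\pm1$, and set
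\begin{align}\label{eq:gtilde}
\tilde g:=-V-(1-\chi)s-2\chi\in C^\infty([-1,1]).
\end{align}
Since $s<2$, the function $\psi^{\tilde g}=-V-\chi(2-s)$ has maximizing set $M$, and it agrees with $-V$ near $M$. By \eqref{eq:concentration}, $\|\lambda_n^{\tilde g}-\lambda_n^{-s-V}\|\to0$, so the limit points are unchanged.

\medskip\noindent
\emph{Part (i).} For a general $\mathcal K$, we construct open dense sets $U_j=E_j$, again from $E_0=[-1,1]$. By density, the points $z_i$ can be chosen in $E_{j-1}$. In \eqref{eq:Ut}, let $O(t)\subset E_{j-1}$ be open and dense with $\omega(O(t))\le t^2$. For small $t$, the set $E_j:=U(t)$ lies in $E_{j-1}$ and satisfies the same two estimates as $U_j$ above. Apply Lemma \ref{lem:staircase} with $\chi_j:=1-\mathbf 1_{E_j}$.
\end{proof}

\subsection{Asymptotics of the weights and regularity classes}\label{sec:weights}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
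Choose neighbourhoods $O_i$ of the $m_i^*$ with disjoint closures, on which $V$ is at least half of its asymptotic form. The rest of $[-1,1]$ contributes exponentially little. For the first assertion, it suffices to show that
\begin{align}\label{eq:localmass}
\int_{O_i}e^{-nV}\,d\omega_n\sim W_i\,n^{-\tau_i}.
\end{align}
For an interior point, substitute $m=m_i^*+n^{-1/\gamma_i}z$. Since $B$ is bounded and tends to $1$, dominated convergence gives \eqref{eq:localmass} with $W_i=w(m_i^*)\int_\R e^{-c_i|z|^{\gamma_i}}dz$, as stated.

Near an endpoint, $\omega(dm)=r^{-1/2}(1+O(r))\,dr$. Substituting $r=n^{-1/\gamma_i}z$, we find that the integral equals
\begin{align*}
\sqrt{\frac{2\pi}n}+n^{-1/(2\gamma_i)}\left(\int_0^\infty e^{-c_iz^{\gamma_i}}\,b(z)\,z^{-1/2}\,dz+o(1)\right),
\end{align*}
where $b=1$, $b=B$ or $b=0$ according as $\gamma_i>1$, $\gamma_i=1$ or $\gamma_i<1$. The first and last cases give the stated values at once. In the middle case, termwise integration gives, with $a=1+c_i$,
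\begin{align*}
1+\int_0^\infty e^{-az}I_1(z)\,dz=\sum_{l\ge0}\binom{2l}l(2a)^{-2l}=\frac a{\sqrt{a^2-1}} .
\end{align*}
This proves \eqref{eq:localmass}.

We turn to \eqref{eq:window}. By Theorem \ref{thm:approx}, $k=o(n)$ is necessary, and under this condition we may replace $\mu_n^g$ by $\eta_{\lambda_n^g}$. Fix $i$ with $\tau_i=\tau$, and let $\rho_i>0$ be its weight in $\mu_\infty^g$. The dominated convergence above shows that, under $\lambda_n^g(\,\cdot\mid O_i)$, the variable $n^\tau(m-m_i^*)$ converges in law to a variable $Y$ with density proportional to $e^{-c_i|z|^{\gamma_i}}$.

Near $m_i^*$, the single spin laws belong to an exponential family, with parameters smooth in $m$. Their relative entropy with respect to the law at $m_i^*$ is thus $O((m-m_i^*)^2)$. Pinsker's inequality gives $d_k(\eta_m,\eta_{m_i^*})\le C\sqrt k\,|m-m_i^*|$. If $k=o(n^{2\tau})$, this tends to zero in probability. Together with $\lambda_n^g(O_i)\to\rho_i$ for each such $i$, this proves sufficiency.

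For necessity, only the case $2\tau<1$ remains. Suppose that $k\ge\delta n^{2\tau}$ along a subsequence, with $\delta>0$. As $d_k$ is non-decreasing in $k$, we may assume $k=\lceil\delta n^{2\tau}\rceil$. Consider $S:=k^{-1/2}\sum_{l\le k}(\phi_l-m_i^*)$. Let $G$ be a centred Gaussian variable, independent of $Y$, whose variance is that of a spin under $\eta_{m_i^*}$. By Lyapunov's central limit theorem, the law of $S$ converges vaguely to $\rho_i\operatorname{Law}(G+\sqrt\delta\,Y)$ under $\eta_{\lambda_n^g}$, and to $\rho_i\operatorname{Law}(G)$ under $\mu_\infty^g$. Indeed, the contributions of the other maximizers escape to infinity. The two laws have different variances, so the distance cannot tend to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
All maximizers are interior by Theorem \ref{thm:main}(iv). One of finite type is isolated in the compact set $M^*(\psi^g)$. If none is flat, this set is therefore finite, and (i) is Theorem \ref{thm:weights} with $\gamma_i=2l_i$ and $c_i=|(\psi^g)^{(2l_i)}(m_i^*)|/(2l_i)!$, where $l_i$ is the type of $m_i^*$.

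Near a flat maximizer $m^*$, we have $V(m)\le C_l|m-m^*|^l$ for every $l$. Hence $\int e^{-nV}d\omega_n\ge c_l'\,n^{-1/l}$ for every $l$. By \eqref{eq:localmass}, each maximizer of finite type then has a neighbourhood whose $\lambda_n^g$-measure tends to zero. There are at most countably many such maximizers, and (ii) follows.

Suppose that $C\{H\}$ is quasi-analytic and $g\in C\{H\}$. Since $s$ is analytic on $(-1,1)$, the function $\psi^g$ belongs to the corresponding class on each compact subinterval. A flat maximizer would make $\psi^g$ constant. This is impossible, because $s\notin C^1([-1,1])$. So (i) applies.

Suppose instead that $\sum_lH_l/H_{l+1}<\infty$. We use \cite[Theorem 1.3.5]{Hormander}: for any summable positive sequence $b_0\ge b_1\ge\cdots$, there is a smooth probability density $u$, supported in $[0,\sum_lb_l]$, with $\|u^{(l)}\|_\infty\le2^l/(b_0\cdots b_l)$. Take $b_0:=\delta$ and $b_l:=\min\{\delta,2H_{l-1}/H_l\}$ for $l\ge1$. Then $\sum_lb_l\to0$ as $\delta\to0$. Since $b_l=2H_{l-1}/H_l$ for all but finitely many $l$, we also have
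\begin{align*}
\|u\|_H:=\sup_{l\ge0}\frac{\|u^{(l)}\|_\infty}{H_l}<\infty .
\end{align*}
By convolving indicator functions with such densities, we can choose the cut-off functions $\chi_j$ and $\chi$ of Section \ref{sec:realization} with finite norm $\|\cdot\|_H$. Applying Lemma \ref{lem:staircase} with $a_j:=2^{-j}/(1+\|\chi_j\|_H)$ gives $V\in C\{H\}$. As $s$ is analytic near the support of $1-\chi$, the function $\tilde g$ in \eqref{eq:gtilde} also belongs to $C\{H\}$. This proves (iii).
\end{proof}

\end{document}
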